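\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\bF}{\mathsf{F}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bH}{\mathsf{H}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\QMod}{\mathsf{QMod}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\SL}{\mathrm{SL}}
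\newcommand{\Mbar}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\Dq}{\mathsf{D}_q}
\newcommand{\dc}{\frac{d}{dC_2}}
\newcommand{\degm}{\underline{\deg}}
\newcommand{\lan}{\big\langle}
\newcommand{\ran}{\big\rangle}

\begin{document}
\baselineskip=16pt
\parskip=4pt

\title[K3 surfaces in divisibility two]{A short proof of quasimodularity for K3 surfaces in divisibility two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae and Buelles showed that the descendent potentials of a K3 surface in divisibility two are quasimodular of level two and satisfy a holomorphic anomaly equation. We give a simpler proof of both theorems by establishing the multiple cover formula in divisibility two in every genus. Degeneration to the normal cone of an elliptic fiber leaves only three relative conditions. The primitive potential, evaluated on the three branches of the Hecke correspondence, gives three independent solutions of the resulting linear equations. The only imprimitive invariant needed as input is the Aspinwall--Morrison number $1/8$.
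\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $S$ be a projective K3 surface over $\BC$ and let $\beta\neq 0$ be a curve class. For a monomial $I=\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)$ with $\gamma_i\in H^*(S,\BQ)$ and a tautological class $\alpha\in R^*(\Mbar_{g,n})$, the reduced Gromov--Witten invariant is
\[ \lan \alpha;I\ran_{g,\beta}=\int_{[\Mbar_{g,n}(S,\beta)]^{red}}\alpha\cup\prod_{i=1}^n\psi_i^{a_i}\,\ev_i^*(\gamma_i)\,. \]
Here $\psi_i$ is the cotangent class on the space of stable maps, and $\alpha$ is pulled back by stabilization. We omit $\alpha$ when it is $1$, which is the only case allowed for unstable $(g,n)$.

\subsection{Quasimodularity}
Suppose that $\pi\colon S\to\BP^1$ is an elliptic fibration with section class $B$ and fiber class $F$. Put $W=B+F$, so that $W^2=F^2=0$ and $W\cdot F=1$, and let $U$ be the span of $W$ and $F$. The descendent potentials are
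\[ \bF_{g,m}(\alpha;I)=\sum_{h\geq0}\lan\alpha;I\ran_{g,mB+hF}\,q^{h-m}=\sum_{k\in\BZ}\lan\alpha;I\ran_{g,mW+kF}\,q^k\,. \]
Write $\one$ and $\pt$ for the unit and the point class, and $\deg$ for the complex degree. The modified degree $\degm$ is $0$ on $\one$ and $F$, is $1$ on $U^\perp\subset H^2(S,\BQ)$, and is $2$ on $W$ and $\pt$. Both degrees are extended additively to monomials.

Let $\QMod(m)$ be the ring of quasimodular forms for $\Gamma_0(m)$, and put
\[ \QMod=\QMod(1)\,,\quad \Delta=q\prod_{n\geq1}(1-q^n)^{24}\,,\quad C_2=-\frac{E_2}{24}\,,\quad \Dq=q\frac{d}{dq}\,. \]
The following statement was conjectured by Maulik, Pandharipande, and Thomas~\cite[Section 7.5]{MPT} and proved by Bae and Buelles~\cite{BB}.

\begin{theorem}\label{thm:qmod}
If $\gamma_1,\ldots,\gamma_n$ are $\degm$-homogeneous, then
\[ \bF_{g,2}\big(\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\big)\in\frac{1}{\Delta^2}\QMod(2)\,. \]
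Its weight is $2g-12+\sum_i\degm(\gamma_i)$, and its pole at $q=0$ has order at most two.
\end{theorem}

\subsection{Holomorphic anomaly equation}
Following~\cite{OPi1}, let $\sigma$ be the endomorphism of $H^*(S\times S)$ which kills $\gamma\boxtimes\gamma'$ when either factor is $\one$, $F$ or $\pt$, and which satisfies
\begin{align*}
\sigma(W\boxtimes W)&=\Delta_{U^\perp}\,,&\sigma(W\boxtimes u)&=-u\boxtimes F\,,\\
\sigma(u\boxtimes W)&=-F\boxtimes u\,,&\sigma(u\boxtimes u')&=(u\cdot u')\,F\boxtimes F
\end{align*}
for $u,u'\in U^\perp$. Here $\Delta_{U^\perp}$ is the diagonal class of $U^\perp$. For primary insertions $\gamma=(\gamma_1,\ldots,\gamma_n)$, let $\sigma_{ij}\gamma$ be the result of applying $\sigma$ in the slots $i$ and $j$. Set
\begin{align}
\bH_{g,m}(\alpha;\gamma)={}&\bF_{g-1,m}(\alpha;\gamma,\one\boxtimes F+F\boxtimes\one)\label{eq:H}\\
&+2\sum\bF_{g_1,m}(\alpha_1;\gamma_{N_1},\epsilon_1)\,\bF^{vir}_{g_2}(\alpha_2;\gamma_{N_2},\epsilon_2)\nonumber\\
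&-2\sum_{i}\bF_{g,m}(\alpha\psi_i;\gamma_1,\ldots,\pi^*\pi_*\gamma_i,\ldots,\gamma_n)\nonumber\\
&+\frac{20}{m}\sum_{i}(\gamma_i\cdot F)\,\bF_{g,m}(\alpha;\gamma_1,\ldots,\gamma_{i-1},F,\gamma_{i+1},\ldots,\gamma_n)\nonumber\\
&-\frac{2}{m}\sum_{i<j}\bF_{g,m}(\alpha;\sigma_{ij}\gamma)\,.\nonumber
\end{align}
The sum in the second line runs over $g=g_1+g_2$, over $\{1,\ldots,n\}=N_1\sqcup N_2$, and over $(\epsilon_1,\epsilon_2)\in\{(\one,F),(F,\one)\}$. The number $\bF^{vir}$ is the ordinary invariant of constant maps. In the first two lines $\alpha$ is restricted to the corresponding boundary divisor, with K\"unneth factors $\alpha_1,\alpha_2$ in the separating case. The second main result of~\cite{BB} is the following.

\begin{theorem}\label{thm:hae}
For all $g$, $\alpha$ and $\gamma$ we have
\[ \dc\bF_{g,2}(\alpha;\gamma)=\bH_{g,2}(\alpha;\gamma)\,. \]
\end{theorem}

\subsection{Multiple cover formula}
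We deduce both theorems from a stronger one. Isometries of $H^2(S,\BQ)$ will always be extended to $H^*(S,\BQ)$ by fixing $\one$ and $\pt$, and they act on monomials factor by factor. Let $\phi$ be the isometry with
\[ \phi(W)=\tfrac12W\,,\qquad\phi(F)=2F\,,\qquad\phi|_{U^\perp}=\mathrm{id}\,. \]

\begin{theorem}\label{thm:mcf}
For every $\beta=W+jF$ and all $g$, $\alpha$ and $I$ with $\deg$-homogeneous insertions,
\[ \lan\alpha;I\ran_{g,2\beta}=\lan\alpha;\phi I\ran_{g,\phi(2\beta)}+2^{2g-3+\deg I}\lan\alpha;I\ran_{g,\beta}\,. \]
\end{theorem}

By deformation invariance, this is the conjecture of Oberdieck and Pandharipande~\cite[Conjecture C2]{OPa1} for all classes of divisibility two. That case is sometimes attributed to~\cite{BB}, for instance in~\cite[Section 0.1]{Ob}. However, Bae and Buelles verify it only for $g\leq2$ and leave higher genus open. Recently, Oberdieck and Pandharipande~\cite{OPa2} derived the formula in every divisibility from a conjectural GW/PT correspondence for families of relative threefolds. Using work of Pardon, they proved it unconditionally for the integrands $\tau_0(\pt)^k\lambda_{g-k}$. For abelian surfaces, see also Blomme and Carocci~\cite{BC}.

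\subsection{Hecke correspondence}
Degenerate $S$ to the normal cone of a fiber $E$. A curve of degree two over $\BP^1$ cuts out on $E$ a divisor in a fixed pencil, and this leaves three relative conditions. The dependence of a potential on the descendents of $F$ and $\pt$ is therefore described by a vector in a space of dimension three.

This space is the same for all classes of degree two, and many of those classes are primitive. Hence it contains the primitive potential evaluated at $q^{1/2}$ and at $-q^{1/2}$. The space is defined over $\QMod$, so it also contains the third conjugate, the primitive potential evaluated at $q^2$. These three vectors form a basis. The failure of Theorem~\ref{thm:mcf} is a series in $q^2$, so it can only involve the third vector. This allows us to remove insertions one at a time.

The proof in~\cite{BB} uses the Katz--Klemm--Vafa formula for imprimitive classes~\cite{PT}, double ramification relations with a target, the structure of $R^{g-1}(M_{g,n})$, the relative/absolute correspondence, and a relative anomaly equation together with its compatibility with degeneration. None of these steps occurs below, and no relative invariant is evaluated. We share with~\cite{BB} the primitive theory, the degeneration formula, the quasimodularity of $\BP^1\times E$, and the boundary expression for tautological classes of degree $g$. The last is needed only on $\Mbar_g$.

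Several ideas are taken from earlier work. The combination of this degeneration with tautological vanishing is due to~\cite{MPT}, and the constraint on the contact points is also used in~\cite{BB}. Lee and Leung~\cite{LL1,LL2} treated divisibility two in genus $0$ and $1$. The comparison with a primitive series by parity, and the use of the genus one recursion as a differential equation, go back to them. Monodromy is used to control insertions from $H^2(S)$ in~\cite{Bu,Ob}. That Theorem~\ref{thm:mcf} implies Theorems~\ref{thm:qmod} and~\ref{thm:hae} was shown in~\cite{BB}, and we reprove this implication. The new steps are Propositions~\ref{prop:branches} and~\ref{prop:rigid}.

\subsection{Plan of the paper}
Section~\ref{sec:hecke} treats the three branches of a quasimodular form. Section~\ref{sec:gw} states the known facts about reduced invariants and defines the series $\delta$ whose vanishing is Theorem~\ref{thm:mcf}. The main argument is in Section~\ref{sec:deg}. Section~\ref{sec:initial} settles the case without insertions, and Section~\ref{sec:proof} completes the proofs. The degeneration formula for the reduced class is reviewed in Appendix~\ref{app}.

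\section{Quasimodular forms and the Hecke correspondence}\label{sec:hecke}

Let $\BK=\BC((q^{1/2}))$. For $f\in\QMod[\Delta^{-1}]$ of weight $k$, define the three \emph{branches}
\[ f_+=f(q^{1/2})\,,\qquad f_-=f(-q^{1/2})\,,\qquad f_\infty=2^kf(q^2)\,. \]
For each $\nu\in\{+,-,\infty\}$ the map $f\mapsto f_\nu$ extends to a ring homomorphism $\QMod[\Delta^{-1}]\to\BK$. Put
\[ \bT f=\tfrac12f_++\tfrac12f_-+2^9f_\infty\,. \]
In weight $k$ this is the operator denoted by $\bT_{2,k+10}$ in~\cite{BB}.

\begin{lemma}\label{lem:hecke}
Let $f\in\Delta^{-1}\QMod$ have weight $k$.
\begin{enumerate}[label=(\roman*)]
\item The series $\bT f$ lies in $\Delta^{-2}\QMod(2)$ and has weight $k$.
\item We have $\dc\bT f=2\,\bT\dc f$.
\item There is a $\QMod$-linear map $\theta\colon\BK\to\BK$, independent of $f$, with $\theta(f_+)=f_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quasimodular forms for $\Gamma(2)$ form a polynomial ring $A=\Mod(\Gamma(2))[C_2]\subset\BK$ over the modular forms~\cite[Proposition 1]{KZ}. Let $\SL_2(\BZ)$ act on $A$ by the slash operator on the coefficients, keeping $C_2$ fixed. This is an action by graded ring automorphisms. It fixes $\QMod$ pointwise, and the ring of $\Gamma_0(2)$-invariants is $\QMod(2)$.

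If $h$ transforms like a modular form of weight $k$ for $\SL_2(\BZ)$, its branches are the functions $2^{k/2}\,h|_kM$ for
\[ M=\begin{pmatrix}1&0\\0&2\end{pmatrix},\quad\begin{pmatrix}1&1\\0&2\end{pmatrix},\quad\begin{pmatrix}2&0\\0&1\end{pmatrix}. \]
These matrices represent the integral matrices of determinant two modulo left multiplication by $\SL_2(\BZ)$. Thus $\SL_2(\BZ)$ permutes the branches. The subgroup $\Gamma(2)$ fixes all three, $\Gamma_0(2)$ fixes $h_\infty$, and $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ exchanges $h_+$ and $h_\infty$. In particular, their growth at all cusps can be read off from the three $q$-expansions.

Taking $h=E_4$, $E_6$ and $\Delta^{-1}$ gives $(E_4)_\nu,(E_6)_\nu,\Delta^2(\Delta^{-1})_\nu\in\Mod(\Gamma(2))$. For $h=C_2+(8\pi\operatorname{Im}\tau)^{-1}$ the nonholomorphic terms cancel in $h_\nu-2h$. So the three series $(C_2)_\nu-2C_2$ are modular of weight two for $\Gamma(2)$, and they are permuted in the same way.

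By multiplicativity, the $f_\nu$ are elements of $\Delta^{-2}A$ of weight $k$, permuted in the same way. This proves (i). The chain rule gives $\dc(f_\nu)=2\big(\dc f\big)_\nu$, hence (ii). For (iii), extend the action of $w$ to the fraction field $\BL\subset\BK$ of $A$. Let $\theta$ be any $\BL$-linear projection $\BK\to\BL$ followed by $w$.
\end{proof}

\section{Reduced invariants}\label{sec:gw}

Elliptic K3 surfaces with a section are deformation equivalent, so we may assume that $S$ has two reducible fibers. An example is $y^2=x(x^2+ax+b)$ for general binary forms $a,b$ of degrees $4$ and $8$.

From now on all insertions are $\deg$-homogeneous. The reduced class has dimension $g+n$, so $\lan I\ran_{g,\beta}$ vanishes unless $g$ equals
\[ g(I)=\sum_{i=1}^n(a_i+\deg\gamma_i-1)\,. \]
We write $\lan I\ran_\beta$ and $\bF_m(I)$ for the invariant and the potential in genus $g(I)$. They are zero if $g(I)<0$. The monomial without factors is denoted by $\emptyset$.

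\subsection{Invariance}
Let $\beta,\beta'$ be algebraic classes of the same divisibility with $\beta\cdot F>0$ and $\beta'\cdot F>0$. If an isometry $\varphi$ of $H^2(S,\BQ)$ sends $\beta$ to $\beta'$, then
\begin{equation}\label{eq:inv}
\lan I\ran_\beta=\lan\varphi I\ran_{\beta'}\,.
\end{equation}
For effective classes this is a standard consequence of deformation invariance and the Zariski density of monodromy, see~\cite{Bu} and~\cite[Section 1.2]{Ob}. If the underlying primitive classes have square at least $-2$, they are effective by Riemann--Roch. Otherwise they deform to classes which are not effective, and both sides vanish.

\subsection{Primitive classes}
We use three results on $\bF_1$. By~\cite[Theorem 4]{MPT} and~\cite[Section 4.6]{BOPY}, for $\degm$-homogeneous insertions,
\begin{equation}\label{eq:prim}
\bF_1(I)\in\Delta^{-1}\QMod\quad\text{has weight}\quad 2g(I)-12+\degm\, I\,.
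\end{equation}
The formula of Bryan and Leung~\cite{BL} is
\begin{equation}\label{eq:BL}
\bF_1\big(\tau_0(\pt)^k\big)=\frac{x^k}{\Delta}\,,\qquad x=\Dq C_2=q+6q^2+\cdots\,.
\end{equation}
For Theorem~\ref{thm:hae} only, we also need~\cite[Theorem 4]{OPi1}:
\begin{equation}\label{eq:primhae}
\dc\bF_{g,1}(\alpha;\gamma)=\bH_{g,1}(\alpha;\gamma)\,.
\end{equation}

\subsection{Tautological classes}\label{sec:taut}
The reduced class splits over a boundary stratum as follows~\cite[Section 7.3]{MPT}. Every edge carries the diagonal $\Delta_S$. One vertex carries the whole curve class and the reduced class, and we sum over the choice of this vertex. Every other vertex carries the virtual class of constant maps on $\Mbar_{g,n}\times S$, which is dual to $\one$, $c_2(S)$ or $0$ for $g=0$, $g=1$ or $g\geq2$ respectively.

If $\bar\psi_i$ is the cotangent class pulled back from $\Mbar_{g,n}$, then
\begin{equation}\label{eq:psi}
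\psi_i=\bar\psi_i+D_i\,,
\end{equation}
where $D_i$ is the virtual divisor of maps with a nonconstant rational tail whose only marking is $i$. By the splitting rule, only those terms of $D_i$ contribute in which the map is constant away from the tail.

\begin{lemma}\label{lem:taut}
Let $\alpha$ be the pushforward of a monomial in $\psi$- and $\kappa$-classes from a stratum of $\Mbar_{g,n}$, possibly the whole space, whose vertices have genus at most $h$. For every monomial $I$ with $n$ factors there is a linear combination $L_\alpha(I)$ of monomials of genus at most $h$ such that
\[ \lan\alpha;I\ran_{g,\beta}=\lan L_\alpha(I)\ran_\beta\ \text{ for all }\beta\neq0\,,\qquad L_\alpha(\phi I)=\phi L_\alpha(I)\,. \]
\end{lemma}

\begin{proof}
This is the usual reduction to descendents. Apply the splitting rule and integrate over the constant vertices. At the remaining vertex, replace the $\kappa$-classes by powers of $\bar\psi$ at additional markings with insertion $\one$. Then eliminate the classes $\bar\psi_i$ by~\eqref{eq:psi}. Each term containing a $D_i$ is a genus zero descendent invariant times an invariant of constant maps. No step depends on $\beta$. The only structures on $H^*(S)$ involved are the product, the integral, $\one$, $\Delta_S$ and $c_2(S)$, and $\phi$ preserves all of them.
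\end{proof}

\subsection{The defect}
Using~\eqref{eq:prim}, define
\[ \Phi_\nu(I)=\big(\bF_1(\phi I)\big)_\nu\,,\qquad \delta(I)=\bF_2(I)-\bT\,\bF_1(\phi I)\,. \]
For $\degm$-homogeneous insertions we have $\phi I=2^{\deg I-\degm\, I}I$. The weight in~\eqref{eq:prim} then gives
\begin{equation}\label{eq:Phiinf}
\Phi_\infty(I)=2^{2g(I)-12+\deg I}\,\bF_1(I)(q^2)\,,
\end{equation}
and by multilinearity this holds for all $I$.

For odd $k$, the coefficient of $q^k$ in $\delta(I)$ is $\lan I\ran_{2W+kF}-\lan\phi I\ran_{W+2kF}$. It vanishes by~\eqref{eq:inv}, since both classes are primitive. Hence
\begin{equation}\label{eq:even}
\delta(I)\in\BC((q^2))\,.
\end{equation}
The coefficient of $q^{2j}$ is
\begin{equation}\label{eq:coeff}
\delta_\beta(I)=\lan I\ran_{2\beta}-\lan\phi I\ran_{\phi(2\beta)}-2^{2g(I)-3+\deg I}\lan I\ran_\beta\,,\qquad\beta=W+jF\,.
\end{equation}
So Theorem~\ref{thm:mcf} for $\alpha=1$ says that $\delta=0$.

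\section{Degeneration to the normal cone}\label{sec:deg}

\subsection{Three relative conditions}
Fix a smooth fiber $E\subset S$. Let $\CS\to\BA^1$ be the blow-up of $S\times\BA^1$ along $E\times\{0\}$. Its special fiber is $S\cup_EP$ with $P=\BP^1\times E$. We call a monomial $J$ \emph{vertical} if each of its insertions is $F$ or $\pt$; this includes $J=\emptyset$.

Consider the following conditions on relative maps to $(P,E)$ of degree two over $\BP^1$:
\begin{enumerate}[label=$\eta_{\arabic*}$:]
\item profile $(2)$, with contact at a given point of $E$,
\item profile $(1,1)$, with contact at a given point of $E^2$,
\item profile $(1,1)$, with contact on the curve $\{z_1+z_2=0\}\subset E^2$.
\end{enumerate}
For a monomial $I$ and a vertical monomial $J$, put
\[ \bG_s(I;J)=\sum_{h\geq0}\lan\,\overline{I}\,J\mid\eta_s\ran^{P/E,\bullet}_{2[\BP^1]+h[E]}\;q^h\,,\qquad s=1,2,3\,. \]
In $\overline I$ each $\gamma_i$ is replaced by the pullback of $\gamma_i|_E$ along $P\to E$. In $J$ we read $F$ and $\pt$ as the classes of a fiber of $P\to\BP^1$ and of a point. The domain may be disconnected, but each connected component meets the relative divisor. The genera of the components are fixed by the dimension constraint.

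Every connected relative descendent series of $(P,E)$, with fixed genus and profile and summed over the degree along $E$, lies in $\QMod$. This follows from the product formula~\cite{LQ} and the quasimodularity of the Gromov--Witten classes of $E$~\cite[Theorem 2]{OPi1}, see~\cite[Section 5.6]{OPi2}. Therefore
\begin{equation}\label{eq:G}
\bG_s(I;J)\in\QMod\,.
\end{equation}

\begin{definition}
A $\BK$-valued function $Z$ on monomials is \emph{admissible} if there are $\BK$-valued functions $\bR_1,\bR_2,\bR_3$ on monomials such that
\begin{equation}\label{eq:adm}
Z(IJ)=\sum_{I=I'I''}\ \sum_{s=1}^3\bR_s(I')\,\bG_s(I'';J)
\end{equation}
for all monomials $I$ and all vertical monomials $J$. The first sum runs over the ways of distributing the factors of $I$.
\end{definition}

Admissible functions form a $\BK$-vector space.

\begin{lemma}\label{lem:deg}
For every algebraic class $\beta$ with $\beta\cdot F=2$, the function $I\mapsto\sum_{k\in\BZ}\lan I\ran_{\beta+kF}\,q^k$ is admissible.
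\end{lemma}

\begin{proof}
Lift the insertions of $I$ to $\CS$ by pullback from $S$. Lift the insertions of $J$ to the proper transforms of $E\times\BA^1$ and of $\{z\}\times\BA^1$ for a point $z\in E$. These transforms miss the component $S$ of the special fiber.

The degeneration formula (Appendix~\ref{app}) expresses $\lan IJ\ran_{\beta+kF}$ as a sum over $I=I'I''$, over $k=k'+h$, over genera, and over the profiles $\mu=(2),(1,1)$. Up to a constant depending only on $\mu$, the summand is the invariant of $(P,E)$ in class $2[\BP^1]+h[E]$ with insertions $\overline{I''}J$ and with relative condition
\begin{equation}\label{eq:push}
\ev^{\mathrm{rel}}_*\Big(I'\cap[\Mbar(S/E,\beta+k'F)_\mu]^{red}\Big)\in H_{\mathrm{even}}\big(E^{\ell(\mu)},\BQ\big)\,.
\end{equation}
The domains on the side of $S$ are connected.

A line bundle on $S$ is determined by its class, and $\CO_S(F)|_E$ is trivial. A line bundle on a component $\BP^1\times E$ of an expansion has isomorphic restrictions to the two ends. So the contact points $z_i$ of any relative map in~\eqref{eq:push} satisfy
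\[ \CO_E\Big(\sum_i\mu_iz_i\Big)\cong\CO_S(\beta)|_E\,. \]
For $\mu=(2)$ the evaluation map thus has finite image, and~\eqref{eq:push} is a multiple of $\eta_1$. For $\mu=(1,1)$ its image lies in a translate of $\{z_1+z_2=0\}$, and~\eqref{eq:push} is a combination of $\eta_2$ and $\eta_3$. Let $\bR_s(I')$ be the generating series over $k'$ of the coefficient of $\eta_s$, multiplied by the constant above. A single genus contributes to it. It is a Laurent series because $\beta+k'F$ is not effective for $k'\ll0$.
\end{proof}

\subsection{Three solutions}

\begin{proposition}\label{prop:branches}
The functions $\Phi_+$, $\Phi_-$, $\Phi_\infty$ and $\delta$ are admissible.
\end{proposition}

\begin{proof}
In two different reducible fibers choose components $\ell_1,\ell_2$ disjoint from the section. Let $\ell$ be $\ell_1$ or $\ell_1+\ell_2$. Then $\ell\in U^\perp$, and $\ell^2$ is $-2$ or $-4$. Since the K3 lattice is even, $\ell$ is not divisible by two. Since $\BZ W\oplus\BZ F$ is an orthogonal direct summand, all classes $2W+\ell+kF$ are primitive.

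By Witt's theorem there is an isometry $t$ of $H^2(S,\BQ)$ with
\[ t(F)=F\,,\qquad t\big(2W+\tfrac{\ell^2}{4}F\big)=2W+\ell\,. \]
It fixes vertical monomials. It also preserves restrictions to $E$, so $\bG_s(tI;J)=\bG_s(I;J)$. By Lemma~\ref{lem:deg}, the function
\[ Z_\ell(I)=\sum_{k\in\BZ}\lan tI\ran_{2W+\ell+kF}\;q^{k+\ell^2/4} \]
is therefore admissible. The isometry $\phi t^{-1}$ sends $2W+\ell+kF$ to $W+jF$ with $j=2k+\ell^2/2$. Hence~\eqref{eq:inv} gives
\[ Z_\ell(I)=\sum_{j\equiv\ell^2/2\ (\mathrm{mod}\ 2)}\lan\phi I\ran_{W+jF}\;q^{j/2}=\tfrac12\Big(\Phi_+(I)+(-1)^{\ell^2/2}\,\Phi_-(I)\Big)\,. \]
The two choices of $\ell$ give both signs, so $\Phi_+$ and $\Phi_-$ are admissible.

Now apply the map $\theta$ of Lemma~\ref{lem:hecke} to equation~\eqref{eq:adm} for $\Phi_+$. By~\eqref{eq:G}, the result is equation~\eqref{eq:adm} for $\Phi_\infty$, with $\theta\circ\bR_s$ in place of $\bR_s$. Finally, $\bF_2$ is admissible by Lemma~\ref{lem:deg}, and hence so is $\delta=\bF_2-\frac12\Phi_+-\frac12\Phi_--2^9\Phi_\infty$.
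\end{proof}

\subsection{Rigidity}
Let $V$ be the $\BK$-span of the three functions $J\mapsto\bG_s(\emptyset;J)$ on vertical monomials. Taking $I=\emptyset$ in~\eqref{eq:adm} shows that every admissible function restricts to an element of $V$.

\begin{lemma}\label{lem:V}
The space $V$ has dimension three. An element of $V$ with all values in $\BC((q^2))$ is a $\BK$-multiple of $\Phi_\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq:BL} we have $\Phi_\nu(\tau_0(\pt)^k)=\Phi_\nu(\emptyset)\,x_\nu^k$, where $\Phi_\nu(\emptyset)\neq0$ and
\[ x_+=q^{1/2}+\cdots\,,\qquad x_-=-q^{1/2}+\cdots\,,\qquad x_\infty=16q^2+\cdots\,. \]
Geometric sequences with distinct ratios are linearly independent. So the three $\Phi_\nu$ are independent in $V$, and they form a basis.

If $z=\sum_\nu c_\nu\Phi_\nu$, then $z(\tau_0(\pt)^k)=\sum_\nu b_\nu x_\nu^k$ with $b_\nu=c_\nu\Phi_\nu(\emptyset)$. Denote by a prime the automorphism $q^{1/2}\mapsto\sqrt{-1}\,q^{1/2}$ of $\BK$, which fixes $\BC((q^2))$. If $z$ takes values in $\BC((q^2))$, then for all $k\geq0$
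\[ b_+x_+^k+b_-x_-^k-b_+'(x_+')^k-b_-'(x_-')^k+(b_\infty-b_\infty')\,x_\infty^k=0\,. \]
The five ratios have distinct leading terms, so $b_+=b_-=0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that $\delta(I')=0$ for every submonomial $I'$ of $I$, including $\emptyset$ and $I$. Then $\delta(IJ)=0$ for every vertical monomial $J$.
\end{proposition}

\begin{proof}
Choose $\bR_s$ as in~\eqref{eq:adm} for $Z=\delta$. It suffices to show that the $\bR_s$ vanish on all submonomials of $I$. By induction on the number of factors, they vanish on the proper ones. Then
\[ \delta(IJ)=\sum_{s=1}^3\bR_s(I)\,\bG_s(\emptyset;J)\,. \]
By~\eqref{eq:even} and Lemma~\ref{lem:V}, this function of $J$ equals $c\,\Phi_\infty(J)$ for some $c\in\BK$. It vanishes at $J=\emptyset$, so $c=0$. Since $\dim V=3$, the functions $\bG_s(\emptyset;-)$ are independent, and $\bR_s(I)=0$ for all $s$.
\end{proof}

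\section{Initial condition}\label{sec:initial}

On $\Mbar_{1,1}$ the cotangent class is $\frac1{24}$ times the pushforward of $[\Mbar_{0,3}]$. Insert this into~\eqref{eq:psi}. The divisor $D_1$ does not contribute, since no class pulled back from $S$ has nonzero integral against $c_2(S)\cap[\Mbar_{1,1}\times S]$. Thus
\[ \lan\tau_{a+1}(\gamma)\ran_{1,\beta}=\tfrac1{24}\lan\tau_a(\gamma)\,\tau_0\tau_0(\Delta_S)\ran_{0,\beta}\,. \]
For $\gamma\in H^2(S,\BQ)$, the string, divisor and dilaton equations now give
\begin{equation}\label{eq:trr}
\lan\tau_1(\gamma)\ran_\beta=\tfrac1{24}(\gamma\cdot\beta)\,\beta^2\,\lan\emptyset\ran_\beta\,,\qquad\lan\tau_2(\one)\ran_\beta=0\,.
\end{equation}

\begin{proposition}\label{prop:initial}
We have $\delta(\emptyset)=0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:trr} we have $\bF_m(\tau_1(F))=\frac{m^2}{12}\Dq\bF_m(\emptyset)$. From the definition of $\Phi_\pm$ and from~\eqref{eq:Phiinf}, we see that each of $\bF_2$, $\Phi_+$, $\Phi_-$, $\Phi_\infty$ satisfies
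\[ Z(\tau_1(F))=\tfrac13\,\Dq Z(\emptyset)\,. \]
Hence so does $\delta$. By Proposition~\ref{prop:branches}, \eqref{eq:even} and Lemma~\ref{lem:V}, we have $\delta=c\,\Phi_\infty$ on vertical monomials for some $c\in\BK$. Comparing the displayed equations for $\delta$ and $\Phi_\infty$ gives $\Dq c=0$. So $\delta(\emptyset)$ is a constant multiple of $1/\Delta(q^2)$. By~\eqref{eq:coeff} the constant is
\[ \delta_B(\emptyset)=\lan\emptyset\ran_{2B}-\tfrac18\,, \]
because $\phi(2B)=W-4F$ is not effective and $\lan\emptyset\ran_B=1$.

Maps of class $2B$ are double covers $f\colon C\to\BP^1$ of the section, whose normal bundle is $\CO(-2)$. The reduced obstruction bundle on $\Mbar_{0,0}(\BP^1,2)$ has rank two and differs from $H^1(C,f^*\CO(-2))$ by a trivial line bundle. By the sequence $0\to\CO(-2)\to\CO(-1)^{\oplus2}\to\CO\to0$, it has the same Euler class as $H^1(C,f^*\CO(-1))^{\oplus2}$. The integral of this class is $1/8$ by the Aspinwall--Morrison formula~\cite{AM,Ma}.
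\end{proof}

\section{Proof of Theorems~\ref{thm:qmod}, \ref{thm:hae} and~\ref{thm:mcf}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:mcf}}
We show that $\delta(I)=0$ by lexicographic induction on $(g,n)$, where $g=g(I)\geq0$ and $n$ is the number of factors.

\noindent\textbf{Case 0.} $I=\emptyset$. This is Proposition~\ref{prop:initial}.

\noindent\textbf{Case 1.} $I$ contains $\tau_0(\one)$ or $\tau_1(\one)$. The string and dilaton equations are independent of the curve class and commute with $\phi$, so they hold for $\delta$. They lower $n$ and preserve $g$.

In the remaining cases we assume that these two factors do not occur. Every factor then contributes nonnegatively to $g(I)$. By induction, $\delta$ vanishes on all proper submonomials of $I$.

\noindent\textbf{Case 2.} $I=I_1\tau_a(\pt)$ or $I=I_1\tau_a(F)$. Apply Proposition~\ref{prop:rigid} to $I_1$.

\noindent\textbf{Case 3.} $I=I_1\tau_a(\gamma)$ with $\gamma\in H^2(S,\BQ)$. Fix $\beta=W+jF$. By~\eqref{eq:inv}, each term of~\eqref{eq:coeff} is invariant under the isometries $\varphi$ which fix $\beta$; for the middle term use $\phi\varphi\phi^{-1}$. Let $v\in H^2(S,\BQ)$ satisfy
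\begin{equation}\label{eq:v}
v^2=0\,,\qquad v\cdot\beta=1\,.
\end{equation}
By Witt's theorem some such $\varphi$ sends $v$ to $F$. Then Case~2 gives
\[ \delta_\beta\big(I_1\tau_a(v)\big)=\delta_\beta\big(\varphi(I_1)\,\tau_a(F)\big)=0\,. \]
It remains to see that the solutions of~\eqref{eq:v} span $H^2(S,\BQ)$. As $U^\perp$ contains a hyperbolic plane, it is spanned by isotropic vectors $u$, and it contains a vector $u'$ of square $2j-2$. The solutions $F$, $F+u$ and $W+(1-j)F+u'$ span.

\noindent\textbf{Case 4.} $I=\prod_i\tau_{a_i}(\one)$ with $n\geq1$ and all $a_i\geq2$. If $g=1$, then $I=\tau_2(\one)$ and~\eqref{eq:trr} applies. Let $g\geq2$. Constant maps of genus $g$ have zero virtual class, so the divisors $D_i$ in~\eqref{eq:psi} do not contribute. Forgetting the markings gives $\lan I\ran_\beta=\lan\alpha;\emptyset\ran_{g,\beta}$ for all $\beta$, where $\alpha\in R^g(\Mbar_g)$ is the pushforward of $\prod_i\bar\psi_i^{a_i}$.

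By~\cite[Proposition 2]{FP}, every class in $R^g(\Mbar_g)$ is a combination of pushforwards of $\psi$- and $\kappa$-monomials from boundary strata. Since there are no markings, all vertices of these strata have genus less than $g$. Lemma~\ref{lem:taut} and the induction hypothesis give $\delta(I)=\delta(L_\alpha(\emptyset))=0$.

This proves $\delta=0$. By Lemma~\ref{lem:taut} it follows that
\begin{equation}\label{eq:final}
\bF_{g,2}(\alpha;I)=\bT\,\bF_{g,1}(\alpha;\phi I)
\end{equation}
for every tautological class $\alpha$. The reduction in Lemma~\ref{lem:taut} preserves $2g+\deg$, because $\Delta_S$ has degree two and a constant vertex contributes only if $2g-2+\deg=0$ there. So~\eqref{eq:Phiinf} remains valid in the presence of $\alpha$, and the coefficient of $q^{2j}$ in~\eqref{eq:final} is the formula of the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:qmod}}
For $\degm$-homogeneous insertions, $\phi I$ is a scalar multiple of $I$. Combine~\eqref{eq:final}, \eqref{eq:prim} and Lemma~\ref{lem:hecke}(i).\qed

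\subsection{Proof of Theorem~\ref{thm:hae}}
We may assume that each $\gamma_i$ is $\one$, $F$, $W$, $\pt$ or an element of $U^\perp$. Let $e(\gamma)$ be the number of insertions $F$ minus the number of insertions $W$, so that $\phi$ acts on $\gamma$ by $2^{e(\gamma)}$. By~\eqref{eq:final}, Lemma~\ref{lem:hecke}(ii) and~\eqref{eq:primhae},
\[ \dc\bF_{g,2}(\alpha;\gamma)=2^{e(\gamma)+1}\,\bT\,\bH_{g,1}(\alpha;\gamma)\,. \]
We compute $e$ for the insertions of the potentials in~\eqref{eq:H}.

In the first three lines it equals $e(\gamma)+1$. This is clear for the first line. In the second, $\bF^{vir}$ is $\phi$-invariant, so it vanishes unless $e(\gamma_{N_2},\epsilon_2)=0$. In the third, $\pi^*\pi_*$ sends $W$ to $\one$ and $\pt$ to $F$, and it kills $\one$, $F$ and $U^\perp$. In the last two lines $e$ equals $e(\gamma)+2$. Indeed, the fourth line replaces a $W$ by an $F$, and each of the four formulas for $\sigma$ raises $e$ by two.

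By~\eqref{eq:final}, the operator $2^{e(\gamma)+1}\bT$ therefore turns each potential with $m=1$ into the same potential with $m=2$, with an additional factor $\frac12$ in the last two lines. The result is $\bH_{g,2}(\alpha;\gamma)$.\qed

\begin{example}
By~\eqref{eq:BL}, the series $\bF_{2,1}(\tau_0(\pt)^2)$ has weight $-4$ and expansion
\[ q+36q^2+672q^3+8728q^4+88830q^5+754992q^6+\cdots\,. \]
Equation~\eqref{eq:final} gives
\[ \bF_{2,2}\big(\tau_0(\pt)^2\big)=36q+(8728+32)q^2+754992q^3+\cdots\,. \]
This agrees with the computation by relative invariants in~\cite[Section 7]{BB}.
\end{example}

\begin{remark}
Lemma~\ref{lem:V} rests on the fact that in degree two there are as many branches as relative conditions. In degree three there are already more conditions than branches, and we make no claim for higher divisibility.
\end{remark}

\appendix
\section{The reduced degeneration formula}\label{app}

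Lemma~\ref{lem:deg} uses Li's degeneration formula~\cite{Li} for $\CS\to\BA^1$ in the following form. If $\beta\cdot F>0$, the formula holds with reduced classes for $S$ and $(S,E)$ and with the ordinary virtual class for $(P,E)$. Moreover, only connected domains contribute on the side of $S$. The argument is that of~\cite{MPT}. It does not depend on the divisibility, as noted in~\cite[Appendix A]{BB}. We recall it here.

Suppose that the obstruction sheaf of a moduli space $M$ has a surjective cosection. By Kiem and Li~\cite{KL}, the intrinsic normal cone is supported in the kernel of the cosection. The reduced class is its intersection with the zero section of that kernel, see~\cite[Appendix A]{MPT}. Up to sign, this is the localized virtual class of $M\times\BA^1$ for the cosection multiplied by the coordinate of $\BA^1$. Hence reduced classes commute with Gysin pullback when the obstruction theories and the cosections are compatible~\cite[Section 5]{KL}.

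Let $\rho\colon\CS\to S$ be the projection. Let $\CM\to\BA^1$ be the space of stable maps $f$ to expanded fibers of $\CS$ such that $\rho f$ has class $\beta$. Composition with $\rho$ sends obstructions for $f$ to obstructions for the prestable map $\rho f\colon C\to S$. So the standard cosection
\[ H^1\big(C,(\rho f)^*T_S\big)\cong H^1\big(C,(\rho f)^*\Omega_S\big)\to H^1(C,\omega_C)=\BC \]
induces cosections on $\CM$, on its fibers, on the spaces of split maps, and on the spaces of relative maps. For maps to $(P,E)$ the cosection is zero, because $\rho|_P$ factors through a curve. In the other cases some component of $C$ maps nontrivially to the component $S$ of the target, since $\beta\cdot F>0$. Serre duality then shows that the cosection is surjective.

Li's formula is obtained by comparing obstruction theories along three Gysin pullbacks: from $\CM$ to its fibers, from $\CM$ to the pseudo-divisors of split maps, and from the product of the two relative spaces to their fiber product over $E^{\ell(\mu)}$. All our cosections are induced from the same one, so they are compatible with these comparisons. The formula therefore holds for reduced classes. On the product the cosection comes from the factor $(S,E)$ alone, so only that factor is reduced.

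Finally, each connected component of the domain on the side of $S$ meets $E$, and so it has a surjective cosection of its own. The cone lies in the kernel of each of them. If there are two or more components, the cone thus lies in a subbundle of the reduced obstruction bundle with trivial quotient of positive rank, and the reduced class vanishes.

\end{document}
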